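# Feller's boundary conditions on intervals and graphs: classification and a sharp criterion for holomorphy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yano proved that the extensions of a minimal diffusion on an interval, without killing, are described by Feller's boundary conditions. We extend this to a one-to-one classification for arbitrary diffusions with killing on finite graphs. We then determine exactly when the transition semigroup of an extension is holomorphic in the supremum norm. The answer does not depend on the boundary condition, and the estimates are uniform over all boundary conditions. Without killing, the criterion is an explicit comparison of a strong and a weak $L^1$ norm with respect to the speed measure.

## 1. Introduction

### Previous results

*Classification.* The boundary conditions are due to Feller [F]. Yano [Y] showed by excursion theory that they describe the $C_b$-generator of every standard extension of a minimal diffusion on an interval. He assumes a continuous speed measure and no interior killing. Fukushima [Fu] allows killing, but treats only symmetric diffusion extensions.

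On graphs, Freidlin and Wentzell [FW] treat general diffusions with local vertex conditions. Non-local conditions have been treated for Brownian motion, by Werner [W] on finite graphs and by Bobrowski and Pilipenko [BP] on star graphs. Abstract resolvent formulas for extensions go back to Dynkin [D] and Rogers [R].

*Holomorphy in the supremum norm.* Sufficient conditions are known for classes of degenerate one-dimensional operators with local boundary conditions [M, CM, FGGR]. They are also known for non-degenerate operators with certain non-local conditions [XL, AKK]. Non-holomorphic classes appear in [MP], and the recent preprint [E] gives examples of both kinds for the dual $L^1$ problem. I know of no earlier necessary and sufficient condition for a general one-dimensional diffusion, even with absorbing boundaries.

### What is new

**Theorem 1** weakens the hypotheses of Yano's theorem. It allows interior killing, atoms in the speed measure, and finite graphs with ends of every type. It includes existence for all admissible boundary data and uniqueness of the data. Its proof follows the classical lines of [F, R].

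**Theorem 2**, the principal result, strengthens the conclusion. It characterizes holomorphy for all these processes, including those with infinite jump measures. When the criterion holds, Feller's boundary conditions hold not only for resolvents, but for $P_tg$, for every bounded Borel $g$ and every $t>0$. To my knowledge this is new already in Yano's setting.

The proof uses the classical factorization of hitting-time transforms over eigenvalues [KK, K]. The form of the criterion was suggested by the product condition for cutoff in birth-and-death chains [DLP].

## 2. Setting and results

### The minimal process

Take a finite set $V$ of *vertices* and finitely many open intervals, regarded as disjoint, called *edges*. Each edge carries a regular diffusion, which we put in natural scale. It is given by a Radon speed measure $m$ of full support and a Radon killing measure $k$. Its equation $Lf=g$ means $f''=g\,m+f\,k$ in the sense of distributions.

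Put $\mu=m+k$. An end $\epsilon$ of an edge is:

* *accessible* if it is finite and $\int|x-\epsilon|\,\mu(dx)<\infty$ near $\epsilon$. It is then *regular* if $\mu$ is finite near $\epsilon$, and *exit* otherwise;
* *entrance* if it is infinite and $\int|x|\,\mu(dx)<\infty$ near $\epsilon$;
* *natural* otherwise.

The diffusion can start at an entrance end, so we add each such end to its edge as a point. Let $E^\circ$ be the union of the edges so enlarged. Every other end is either *attached* to one vertex or left *free*. The state space is $E=E^\circ\cup V$, with the topology of the resulting graph. Let $B$ be the space of bounded Borel functions on $E$, with the supremum norm. Functions vanish at the cemetery $\Delta$.

Let $Z$ be the process that runs the edge diffusion, stays at $v$ forever on reaching an end attached to $v$, and dies on reaching a free end. Write $T_A$ for the first time $t\ge0$ at which a process is in $A$.

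An **extension** is a normal, right-continuous strong Markov process $X$ on $E$, with Borel transition function $P_t$, such that $X_{\cdot\wedge T_V}$ has the law of $Z$ from every starting point. Processes with the same transition function are identified. If $R_\lambda$ is the resolvent, the **generator** is
$$\mathcal G=\{(R_rg,\ rR_rg-g):g\in B\}.$$
It does not depend on $r>0$, and it determines $X$.

### Boundary conditions

Let $\mathcal D$ be the space of pairs $(f,f^*)\in B\times B$ such that:

* $f$ is continuous on $E^\circ$, and $Lf=f^*$ on each open edge;
* at each accessible end, $f$ tends to $f(v)$ if the end is attached to $v$, and to $0$ if it is free.

At a regular end $\epsilon$, such an $f$ has a finite inward derivative $\partial_\epsilon f$, because $f''$ is a finite measure near $\epsilon$.

For the process $Z$, put $h_r^v(x)=E_x e^{-rT_v}$ and $w_v=1-h^v_1$. **Admissible data** at $v$ consist of numbers $\kappa_v,\varsigma_v\ge0$, a number $\rho_\epsilon\ge0$ for each regular end attached to $v$, and a measure $j_v$ on $E\setminus\{v\}$, such that
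$$\int w_v\,dj_v<\infty,\qquad\text{and}\qquad \varsigma_v+\sum_\epsilon\rho_\epsilon>0\ \text{ or }\ j_v\text{ is infinite}.$$
Define
$$n_v(\phi)=\sum_\epsilon\rho_\epsilon\,\partial_\epsilon\phi+\int\phi\,dj_v,\qquad 
\Phi_v(f,f^*)=\kappa_vf(v)+\varsigma_vf^*(v)-n_v\big(f-f(v)\big).$$

**Theorem 1.** For every family of admissible data there is a unique extension with generator
$$\mathcal G=\{(f,f^*)\in\mathcal D:\ \Phi_v(f,f^*)=0\text{ for all }v\in V\}.\tag{1}$$
Every extension arises in this way. Two families give the same extension if and only if they differ by a positive factor at each vertex.

*Relation to [Y].* If no natural end is attached, every $f$ in (1) is continuous, so the $C_b$-generator is $\mathcal G\cap(C_b\times C_b)$. For one edge with two accessible ends and $k=0$, this is Yano's theorem, with $(p_1,p_2,p_3,p_4)=(\kappa,\rho,\varsigma,j)$. An entrance endpoint in [Y] is our entrance point if it is irregular for itself. If it is holding, it is a vertex with no attached end.

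With a natural end attached, one cannot stay within $C_b$. Take reflected Brownian motion on $[0,\infty)$, with a vertex at $\infty$ where the process is killed at rate $1$. Then $R_r1=1/r$ on $[0,\infty)$, but $R_r1(\infty)=1/(r+1)$. So the continuity asserted in case $2^\circ$ of the arXiv version of [Y] can fail, and (1) is the corrected statement.

### Holomorphy

Call $X$ **bounded holomorphic** if $t\mapsto P_t$ extends to a bounded holomorphic $\mathcal L(B)$-valued function on some sector $\{|\arg z|<\delta\}$. Call it **holomorphic** if $e^{-\omega t}P_t$ has this property for some $\omega>0$. Put
$$M(X)=\sup_{\operatorname{Re}\lambda>0}\|\lambda R_\lambda\|.$$

Bounded holomorphy is equivalent to $M(X)<\infty$, and the sector and bound can be chosen to depend only on $M(X)$. This follows from the Neumann series and the characterization of Laplace transforms of holomorphic functions [ABHN, Theorem 2.6.1]. Strong continuity is not needed. The inverse Laplace transform of $R_\lambda$ is a norm limit of kernels, hence a kernel. It agrees with $P_t$ on $C_b$ by right-continuity, and therefore on $B$.

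Below, $J$ ranges over the non-degenerate compact intervals contained in open edges. Let $\tau_J$ be the exit time from the interior of $J$, where death counts as an exit. Put
$$T(J)=\sup_{x\in J}E_x\tau_J,\qquad 
\lambda_1(J)=\inf_{0\ne f\in H^1_0(J)}\frac{\int f'^2\,dx+\int f^2\,dk}{\int f^2\,dm},$$
$$K=\sup_J\lambda_1(J)\,T(J),\qquad K_*=\sup_J\lambda_1(J)\min\{1,T(J)\}.$$
For $J=[a,b]$, let $d_J(x)=\min\{x-a,b-x\}$ and
$$S(J)=\int_Jd_J\,dm,\qquad W(J)=\sup_{h>0}\ h\,m\{x\in J:d_J(x)\ge h\}.$$
These are the $L^1(m)$ and weak $L^1(m)$ norms of $d_J$.

**Theorem 2.** Let $X$ be any extension.

**(a)** $X$ is bounded holomorphic if and only if $K<\infty$. More precisely,
$$\tfrac14\sqrt K\ \le\ M(X)\ \le\ \big(1600(1+K)\big)^{3^{|V|}}.$$
For the process $X^0$ killed at $T_V$, one has $\frac14\sqrt K\le M(X^0)\le5(1+K)$.

**(b)** $X$ is holomorphic if and only if $K_*<\infty$.

**(c)** Suppose $k=0$. Then $X$ is holomorphic if and only if there is a constant $C$ such that
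$$\min\{1,S(J)\}\le C\,W(J)\quad\text{for all }J.$$
It is bounded holomorphic if and only if there is a constant $C$ with $S(J)\le C\,W(J)$ for all $J$.

**(d)** Suppose $K_*<\infty$. Then $(P_tg,\partial_tP_tg)$ belongs to the set (1) for all $g\in B$ and $t>0$. Moreover $\|\partial_tP_t\|\le C/t$ for $0<t\le1$, where $C$ depends only on $K_*$ and $|V|$.

## 3. Proof of Theorem 1

Let $R^0_\lambda$ be the resolvent of the process killed at $T_V$, so that $R^0_\lambda g=0$ on $V$. We use the following classical facts for $r>0$; see [IM, Chapter 4] and [BS, Chapter II].

**(F1)** On each edge, $Lf=rf$ has an increasing positive solution $\psi_r$ and a decreasing positive solution $\varphi_r$, with Wronskian $1$, such that $R^0_r$ has kernel $G_r(x,y)=\psi_r(x\wedge y)\varphi_r(x\vee y)$ with respect to $m$. At the left end, $\varphi_r$ is bounded exactly when the end is accessible, and $\psi_r\to0$ exactly when it is not entrance. The symmetric statements hold at the right end.

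**(F2)** For an accessible end $\epsilon$, let $h_r^\epsilon$ be the multiple of $\varphi_r$ (left end) or $\psi_r$ (right end) with limit $1$ at $\epsilon$, extended by $0$ to the other edges. On $E^\circ$, $h^v_r$ is the sum of the $h_r^\epsilon$ over the accessible ends attached to $v$.

**(F3)** For $g\in B$, the function $R_r^0g$ is continuous on $E^\circ$ and solves $(r-L)f=g$. It tends to $0$ at accessible ends, and at natural ends where $g\to0$. At a regular end, $\partial_\epsilon R^0_rg=\int h^\epsilon_rg\,dm$.

The bounded solutions of $Lf=rf$ on the edges are spanned by the $h^\epsilon_r$. Hence, for each $r>0$,
$$(f,f^*)\in\mathcal D\iff f=R^0_r(rf-f^*)+\sum_{u\in V}f(u)h^u_r.\tag{2}$$
Since $Z$ is sub-Markov,
$$rR^0_r1+\sum_uh^u_r\le1.\tag{3}$$
With $r=1$, these give $|f-f(v)|\le Cw_v$. So $\Phi_v$ is well defined on $\mathcal D$. The functional $n_v$ is positive on the functions $O(w_v)$ to which we apply it, since they vanish at the regular ends attached to $v$.

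### Step 1. Solving the boundary problem

Fix admissible data and $g\in B$. By (2), the pair $(f,rf-g)$ lies in the set (1) exactly when $f=R^0_rg+\sum_uc_uh^u_r$ and $A(r)c=b(g)$, where
$$A_{vv}(r)=\kappa_v+r\varsigma_v+n_v(1-h^v_r),\qquad A_{vu}(r)=-n_v(h^u_r)\quad(u\ne v),$$
$$b_v(g)=\varsigma_vg(v)+n_v(R^0_rg).$$
By (3), the sum of row $v$ is at least $rb_v(1)$. This is positive by admissibility, because an infinite $j_v$ must charge $E^\circ$. So $A(r)$ is strictly diagonally dominant with non-positive off-diagonal entries, and it has a non-negative inverse.

There is therefore a unique solution $f=:R_rg$. The operator $R_r$ is a positive kernel, and $rR_r1\le1$ by the row-sum bound and (3). Uniqueness gives the resolvent equation.

We also have
$$A_{vv}(r)\to\infty,\qquad A_{vu}(r)=O(1)\ \ (u\ne v)\qquad\text{as }r\to\infty.\tag{4}$$
The second claim holds because $h^u_r$ decreases in $r$. The first is clear if $\varsigma_v>0$, and follows by monotone convergence if $j_v$ is infinite. If some $\rho_\epsilon>0$, concavity gives
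$$\partial_\epsilon(1-h^v_r)\ge\frac{1-h^v_r(x)}{|x-\epsilon|}\longrightarrow\frac1{|x-\epsilon|}$$
for every $x$ in the open edge, and $x$ may be taken arbitrarily close to $\epsilon$.

### Step 2. Construction of a process

Let $\hat E$ be $E$ with the finer topology in which the natural ends are detached. It is locally compact. By (F1)–(F3), $h^u_r\in C_0(\hat E)$ and $R_r$ preserves $C_0(\hat E)$.

We claim that $rR_rg\to g$ pointwise for $g\in C_0(\hat E)$. On $E^\circ$ this holds because $rR^0_rg\to g$ and $h^u_r\to0$.

Let $N$ be an open neighbourhood of $v$ in $\hat E$ containing no other vertex. Off $N$ we have $w_v\ge c_N$ for some $c_N\in(0,1]$. Counting death as leaving $N$, the strong Markov property of $Z$ gives
$$1-h^v_r(x)-rR^0_r1_N(x)\le P_x(Z\text{ leaves }N)\le w_v(x)/c_N.$$
Row $v$ of the linear system gives $A_{vv}(r)R_r1_N(v)\ge b_v(1_N)$. Hence
$$1-rR_r1_N(v)\le\frac{\kappa_v+n_v(w_v)/c_N}{A_{vv}(r)}\longrightarrow0,$$
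which proves the claim.

Bounded pointwise convergence in $C_0$ is weak convergence, so $R_r$ has dense range. By the Hille–Yosida theorem, $R_r$ is the resolvent of a Feller process $X$ on $\hat E$. This process is strong Markov and quasi-left-continuous, and it is also right-continuous in $E$.

### Step 3. The process is an extension

First, $qh^u_q\to0$ uniformly on compact subsets of $E^\circ$ as $q\to\infty$. Indeed, for $y<z$ in an open edge,
$$\psi_q(z)\ge\psi_q(y)\Big(1+q\int_{(y,z)}(z-t)\,m(dt)\Big).$$
Applying this on two adjacent intervals gives $\psi_q(y)/\psi_q(z)=O(q^{-2})$. The same argument applies to $\varphi_q$.

Fix $r>0$ and $g\in C_0(\hat E)$. Let $F=R^0_rg+r^{-1}\sum_ug(u)h^u_r$, which is the resolvent of $Z$ applied to $g$. Put $F_q=R_q(g+(q-r)F)$. Then $F_q\to F$ uniformly. By (2) and the resolvent equation,
$$F-F_q=\sum_u(F-F_q)(u)\,h^u_q,\qquad F_q=R_rg_q,\quad\text{where } g_q=g+(q-r)(F-F_q).$$
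So $g_q\to g$ uniformly on compact subsets of $E^\circ$.

Let $\tau$ be the exit time of $X$ from a relatively compact open subset of $E^\circ$. Dynkin's formula for $F_q$ gives, in the limit,
$$F(x)=E_x\Big[\int_0^\tau e^{-rt}g(X_t)\,dt+e^{-r\tau}F(X_\tau)\Big].$$
Let the open set increase to $E^\circ$. By quasi-left-continuity in the one-point compactification, the identity holds with $\tau=T_{V\cup\{\Delta\}}$. It then says that $X_{\cdot\wedge T_V}$ and $Z$ have the same resolvent. Both are right-continuous Markov processes, so they have the same law.

### Step 4. Every extension has admissible data

Let $X$ be an extension. The strong Markov property at $T_V$ and (2) give $\mathcal G\subset\mathcal D$. Fix $v$. We look for admissible data with $\Phi_v=0$ on $\mathcal G$.

We may assume that the other vertices are traps. Indeed, $f=R_1g$ is also the $1$-resolvent of $\tilde g$ for the process stopped on $V\setminus\{v\}$, where $\tilde g=f$ on $V\setminus\{v\}$ and $\tilde g=g$ elsewhere. This change does not affect $\Phi_v(f,f-g)$.

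Write $w=w_v$ and $Hg=R^0_1g+\sum_{u\ne v}g(u)h^u_1$. For $f=R_1g$ we then have
$$f=Hg+f(v)(1-w),\qquad |Hg|\le\|g\|\,w.\tag{5}$$
For $g\in C_b(E)$, right-continuity gives $e^tf(v)=tg(v)+o(t)+P_tf(v)$. Substituting (5),
$$N_tf(v)=tg(v)+o(t)+P_tHg(v),\qquad N_t:=e^t-P_t1(v)+P_tw(v)\ge t+P_tw(v).\tag{6}$$

Let $\Gamma$ be the disjoint union of $V\setminus\{v\}$ and the edges, each compactified by its two ends. Along some sequence $t\downarrow0$,
$$t/N_t\to\alpha,\qquad w(x)P_t(v,dx)/N_t\to\eta\ \text{ weakly on }\Gamma,\qquad \alpha+\eta(\Gamma)\le1.$$
Let $\Gamma_0$ consist of the natural ends and the exit ends attached to $v$. Put $\Gamma_1=\Gamma\setminus\Gamma_0$.

For every $g\in B$, the ratio $Hg/w$ extends continuously to $\Gamma_1$. At an accessible end not attached to $v$, this holds because $w\to1$. At a regular end attached to $v$, the limit is $\partial_\epsilon Hg/\partial_\epsilon w$, and $\partial_\epsilon w>0$ by concavity. By (F3),
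$$\Lambda(g)=\int_{\Gamma_1}\frac{Hg}{w}\,d\eta$$
defines a finite measure $\Lambda$ on $E$.

If $g\in C_c(E^\circ)$, then $Hg/w\to0$ at $\Gamma_0$. At a natural end, $Hg\to0$ and $w\to1$. Near an exit end attached to $v$, $Hg$ is a multiple of a positive convex function vanishing at $\epsilon$, so $Hg=O(|x-\epsilon|)$. On the other hand $w/|x-\epsilon|\to\infty$, because $w''=-h^v_1\mu$ has infinite mass there.

Divide (6) by $N_t$ and pass to the limit. The signed measure $\theta=R_1(v,\cdot)-\alpha\delta_v-\Lambda$ satisfies $0\le\theta(g)\le\eta(\Gamma_0)$ for continuous $0\le g\le1$, and it vanishes on $C_c(E^\circ)$. Hence $\theta=\sum_{u\in V}\theta_u\delta_u$, with $\theta_u\ge0$ and $\sum_u\theta_u\le\eta(\Gamma_0)$.

Put $\varsigma_v=\alpha+\theta_v$ and $\kappa_0=1-\alpha-\sum_u\theta_u-\eta(\Gamma_1)\ge0$. By (5), $Hg/w=(f-f(v))/w+f(v)$. Also $f(u)=g(u)$ at the traps $u\neq v$. So, for all $g\in B$,
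$$\kappa_0f(v)+\varsigma_v\big(f(v)-g(v)\big)=\sum_{u\ne v}\theta_u\big(f(u)-f(v)\big)+\int_{\Gamma_1}\frac{f-f(v)}w\,d\eta.$$
This is the equation $\Phi_v(f,f-g)=0$ for the following data:

* $\rho_\epsilon=\eta(\{\epsilon\})/\partial_\epsilon w$;
* $\kappa_v$ is $\kappa_0$ plus the $\eta$-mass of the free accessible ends;
* $j_v$ is $w^{-1}\eta$ on $E\setminus\{v\}$, with an additional atom at each vertex $u\ne v$ equal to $\theta_u$ plus the $\eta$-mass of the accessible ends attached to $u$.

These data satisfy $\kappa_v+\varsigma_v+n_v(w)=1$.

Suppose that $\varsigma_v$ and all $\rho_\epsilon$ vanish and that $j_v$ is finite. Apply the boundary condition to $rR_rg$ with $g\in C_b(E)$, and let $r\to\infty$. This gives $(\kappa_v+|j_v|)\delta_v=j_v$. Since $j_v$ does not charge $v$, all the data vanish, contradicting the normalization. So the data are admissible.

Thus $\mathcal G$ is contained in the set (1). By the uniqueness in Step 1, the two sets are equal.

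### Step 5. Uniqueness of the data

Suppose that primed data give the same extension. Then $\Phi'_v$ vanishes on $\bigcap_u\ker\Phi_u$, so $\Phi_v'=\sum_ua_u\Phi_u$ for some constants $a_u$. Evaluating at $(h^z_r,rh^z_r)$, for $z\in V$, gives $A'_{vz}(r)=\sum_ua_uA_{uz}(r)$. By (4), $a_z=0$ for $z\ne v$, and $a_v>0$.

It remains to see that $\Phi_v$ determines its data. First, $\varsigma_v=\Phi_v(0,1_{\{v\}})$. Hence $\Phi_v$ determines $n_v(R^0_1g)=\int g\chi\,dm$, where
$$\chi(y)=\int G_1(x,y)\,j_v(dx)+\sum_\epsilon\rho_\epsilon h^\epsilon_1(y).$$
On an open edge, $G_1(x,y)/G_1(x,y_0)$ is bounded above and below uniformly in $x$, locally uniformly in $y$. So $\chi$ is finite and continuous there, and is determined everywhere.

On the open edge, $j_v=\chi\mu-\chi''$. Subtracting the potential of this part of $j_v$ from $\chi$ leaves a combination of $\varphi_1$ and $\psi_1$. Its two coefficients give the $\rho_\epsilon$ at regular ends and the atoms of $j_v$ at entrance points. Finally, $A_{vu}(1)$ gives $j_v(\{u\})$, and $A_{vv}(1)$ gives $\kappa_v$. ∎

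## 4. Holomorphy does not depend on the behaviour at a point

The two lemmas of this section hold for right-continuous strong Markov processes on a general state space.

**Lemma 3.** If $Y$ is a Markov process obtained by killing $X$ at a possibly randomized stopping time $\sigma$, then $M(Y)\le2M(X)$.

*Proof.* Use $R^Y_\lambda g(x)=R_\lambda g(x)-E_x[e^{-\lambda\sigma}R_\lambda g(X_\sigma)]$. ∎

For killing at one point there is a converse.

**Lemma 4.** Let $X^a$ be $X$ killed at the entrance time $T$ of a point $a$. If $M(X^a)\le M$ with $M\ge1$, then $M(X)\le10^5M^3$.

*Proof.* Let $R^a_\lambda$ be the resolvent of $X^a$. Put $h_\lambda(x)=E_xe^{-\lambda T}$, with $e^{-\lambda\infty}=0$. The strong Markov property gives
$$R_\lambda g=R^a_\lambda g+h_\lambda\,R_\lambda g(a),\qquad h_\lambda-h_\nu=(\nu-\lambda)R^a_\lambda h_\nu.\tag{7}$$
Fix $\lambda$ with $\operatorname{Re}\lambda>0$. Put $t=1/|\lambda|$ and $z=e^{-\lambda t}$. Then $|z|\le1$, and the exponential series gives $|1-z|\ge3-e>1/4$.

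We first show that $zh_\lambda$ stays away from $1$. Fix $x$, and put $U=ze^{-\lambda T}$ and $\delta=E_x|1-U|$. Since $|U|\le1$, for every integer $n\ge1$,
$$|1-z^nh_{n\lambda}(x)|=|E_x(1-U^n)|\le n\delta.$$
By (7), $\|h_{(n+1)\lambda}-h_{n\lambda}\|\le M/n$. The identity
$$1-z=\big(1-z^{n+1}h_{(n+1)\lambda}\big)+z^{n+1}\big(h_{(n+1)\lambda}-h_{n\lambda}\big)-z\big(1-z^nh_{n\lambda}\big)$$
therefore yields $1/4\le(2n+1)\delta+M/n$. Taking $n=\lceil8M\rceil$ gives $\delta\ge1/(152M)$. Since $|1-U|^2\le2(1-\operatorname{Re}U)$, we obtain
$$1-\operatorname{Re}\big(zh_\lambda(x)\big)\ge\frac{\delta^2}2\ge c:=\frac1{46208\,M^2}\qquad\text{for all }x.\tag{8}$$

Now apply the Markov property at time $t$, followed by (7):
$$\big(1-zP_th_\lambda(a)\big)R_\lambda g(a)=\int_0^te^{-\lambda s}P_sg(a)\,ds+zP_tR^a_\lambda g(a).$$
Since $P_t(a,\cdot)$ is a subprobability measure, (8) shows that the first factor has real part at least $c$. The right side has modulus at most $(1+M)\|g\|/|\lambda|$. By (7),
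$$\|\lambda R_\lambda\|\le M+(1+M)/c\le10^5M^3.\qquad∎$$

## 5. Resolvent bounds for the minimal diffusion

### A product formula

For $a<b$ in an open edge, let $D_{a,b}(\lambda)$ be the value at $b$ of the solution of $Lf=\lambda f$ with $f(a)=0$ and $f'(a+)=1$. By constancy of the Wronskian, it is also the value at $a$ of the solution with $f(b)=0$ and $f'(b-)=-1$.

Let $J=[a,b]$ and $\operatorname{Re}\lambda\ge0$. The resolvent $R^J_\lambda$ of the process killed at $\tau_J$ has the symmetric kernel
$$G^J_\lambda(x,y)=\frac{D_{a,x}(\lambda)D_{y,b}(\lambda)}{D_{a,b}(\lambda)},\qquad a<x\le y<b,$$
with respect to $m$. The transforms of the exit time, on exit at $b$ and at $a$ respectively, are
$$p^+_\lambda(x)=\frac{D_{a,x}(\lambda)}{D_{a,b}(\lambda)},\qquad p^-_\lambda(x)=\frac{D_{x,b}(\lambda)}{D_{a,b}(\lambda)}.$$

Let $0<\lambda_1(J)<\lambda_2(J)<\cdots$ be the Dirichlet eigenvalues of $-L$ on $J$. The $n$th term of the Picard series for $D_{a,b}$ is at most $|J|^{n+1}(|\lambda|m(J)+k(J))^n/(n!)^2$. So $D_{a,b}$ is entire of order at most $1/2$.

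Its zeros are the $-\lambda_n(J)$. They are simple, because $\partial_\lambda D_{a,b}=\int D_{a,y}D_{y,b}\,m(dy)$ and at a zero the two factors are proportional real eigenfunctions. Hadamard's theorem gives the classical formula
$$\hat D_{a,b}(\lambda):=\frac{D_{a,b}(\lambda)}{D_{a,b}(0)}=\prod_{n\ge1}\Big(1+\frac\lambda{\lambda_n(J)}\Big).$$

Fix $a<x\le y<b$. Put $\alpha_n=1/\lambda_n(J)$, and let $\beta_1\ge\beta_2\ge\cdots$ list together the reciprocal eigenvalues of $[a,x]$ and $[y,b]$. Since $H^1_0([a,x])\oplus H^1_0([y,b])\subset H^1_0(J)$, the min–max principle gives $\beta_n\le\alpha_n$. Thus
$$\frac{G^J_\lambda(x,y)}{G^J_0(x,y)}=\frac{\hat D_{a,x}(\lambda)\hat D_{y,b}(\lambda)}{\hat D_{a,b}(\lambda)}=\prod_{n\ge1}\frac{1+\lambda\beta_n}{1+\lambda\alpha_n},\qquad0<\beta_n\le\alpha_n\le\frac1{\lambda_1(J)}.\tag{9}$$

**Lemma 5.** Let $\operatorname{Re}\lambda\ge0$ and $x,y\in(a,b)$.

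1. If $|\lambda|=\lambda_1([x,b])$, then $|p^+_\lambda(x)|\le p^+_0(x)/\sqrt2$. If $|\lambda|=\lambda_1([a,x])$, then $|p^-_\lambda(x)|\le p^-_0(x)/\sqrt2$.
2. $|G^J_\lambda(x,x)|\le\sqrt2\,G^J_{|\lambda|}(x,x)$.
3. If $r>0$ and $\xi=\sqrt{r\lambda_1(J)}$, then $|G^J_{i\xi}(x,y)|\ge G^J_r(x,y)$.

*Proof.* (1) The function $s\mapsto|1+\lambda s|$ is non-decreasing on $[0,\infty)$, so (9) has modulus at most $1$. Taking $y=x$ gives
$$\frac{|p^+_\lambda(x)|}{p_0^+(x)}\le\frac1{|\hat D_{x,b}(\lambda)|}\le\frac1{|1+\lambda/\lambda_1([x,b])|}\le\frac1{\sqrt2}.$$
The other case is symmetric.

(2) Use the eigenfunction expansion $G^J_\lambda(x,x)=\sum_n\phi_n(x)^2/(\lambda+\lambda_n(J))$, together with $|\lambda+s|\ge(|\lambda|+s)/\sqrt2$ for $s\ge0$.

(3) The derivative of $s\mapsto(1+rs)^2/(1+\xi^2s^2)$ has the sign of $r-\xi^2s$. So this function increases on $[0,1/\lambda_1(J)]$. Hence
$$\frac{|1+i\xi\beta_n|}{|1+i\xi\alpha_n|}\ge\frac{1+r\beta_n}{1+r\alpha_n}$$
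for every $n$. Multiply over $n$ and use (9). ∎

We have $\|R^J_0\|=T(J)$ and $R^J_0=R^J_r+rR^J_rR^J_0$. Therefore, for $r>0$,
$$\frac{T(J)}{1+rT(J)}\le\|R^J_r\|\le\min\{T(J),1/r\}.\tag{10}$$

### The lower bound

**Proposition 6.** Every extension $X$ satisfies $M(X)\ge\sqrt K/4$, and so does $X^0$.

*Proof.* Fix $J$. Put $r=1/T(J)$ and $\xi=\sqrt{r\lambda_1(J)}$. By Lemma 3 and continuity in $\lambda$, we have $2M(X)\ge\xi\|R^J_{i\xi}\|$. By Lemma 5(3) and (10),
$$\xi\|R^J_{i\xi}\|=\xi\sup_x\int|G^J_{i\xi}(x,y)|\,m(dy)\ge\xi\|R^J_r\|\ge\tfrac12\sqrt{\lambda_1(J)T(J)}.$$
Take the supremum over $J$. The same argument applies to $X^0$. ∎

### The upper bound

**Proposition 7.** $M(X^0)\le5(1+K)$.

*Proof.* Assume $K<\infty$. Fix $\lambda$ with $\operatorname{Re}\lambda>0$, and put $r=|\lambda|$. Let $I=[a_0,b_0]$ be a compact interval in an open edge, and let $f=R^I_\lambda g$ with $\|g\|\le1$. Then $f(a_0)=f(b_0)=0$. Fix $x\in(a_0,b_0)$.

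*Choice of an interval around $x$.* The kernel $G_0^{[x,b]}$, extended by zero, depends continuously on $b$ in the supremum norm and is at most $b-x$. So its $L^2(m)$ operator norm $1/\lambda_1([x,b])$ is continuous in $b$ and tends to $0$ as $b\downarrow x$.

If $\lambda_1([x,b_0])>r$, take $b=b_0$. Otherwise choose $b\in(x,b_0]$ with $\lambda_1([x,b])=r$. Choose $a\in[a_0,x)$ in the same way, and put $J=[a,b]$. In all cases both $[a,x]$ and $[x,b]$ have principal eigenvalue at least $r$, so
$$rT([a,x])\le K,\qquad rT([x,b])\le K.\tag{11}$$

*The boundary terms.* By the strong Markov property,
$$f(x)=R^J_\lambda g(x)+p^-_\lambda(x)f(a)+p^+_\lambda(x)f(b).$$
For each of the last two terms, either the value of $f$ is zero or Lemma 5(1) applies. Since $p_0^-+p_0^+\le1$,
$$|f(x)|\le|R^J_\lambda g(x)|+\|f\|/\sqrt2.\tag{12}$$

*The interior term.* Put $e_\lambda(y)=E_y[e^{-\lambda T_x};T_x<\tau_J]$. Then $G^J_\lambda(x,y)=G^J_\lambda(x,x)e_\lambda(y)$ and $|e_\lambda|\le e_0$. On $(x,b)$ we have $e_0=e_r+rR_0^{[x,b]}e_r$. By symmetry of $R_0^{[x,b]}$ and (11),
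$$\int_{(x,b)}e_0\,dm=\int_{(x,b)}e_r\,\big(1+rR_0^{[x,b]}1\big)\,dm\le(1+K)\int_{(x,b)}e_r\,dm.$$
The same holds on $(a,x)$, and $e_0(x)=e_r(x)=1$. With Lemma 5(2), this gives
$$|R^J_\lambda g(x)|\le\sqrt2(1+K)\,G^J_r(x,x)\int e_r\,dm=\sqrt2(1+K)R^J_r1(x)\le\frac{\sqrt2(1+K)}r.$$

Insert this in (12) and take the supremum over $x$:
$$r\|f\|\le\frac{\sqrt2}{1-1/\sqrt2}\,(1+K)<5(1+K).$$
As $I$ increases to the open edge, $R^I_\lambda g\to R^0_\lambda g$ pointwise by dominated convergence. The bound extends to entrance points, since $R^0_\lambda g$ is continuous on $E^\circ$ by (F3) and the resolvent equation. ∎

## 6. Proof of Theorem 2

**(a)** Propositions 6 and 7 give the lower bounds and the upper bound for $X^0$.

Write $V=\{v_1,\dots,v_N\}$, and let $X^i$ be $X$ killed on entering $\{v_{i+1},\dots,v_N\}$. Then $X^N=X$, and $X^{i-1}$ is $X^i$ killed at $v_i$. By Lemma 4, $M(X^i)\le M_i$, where $M_0=5(1+K)$ and $M_i=10^5M_{i-1}^3$. Hence
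$$M(X)\le10^{5/2}M_N=(10^{5/2}M_0)^{3^N}\le\big(1600(1+K)\big)^{3^N}.$$

**(b)** The semigroup $e^{-\omega t}P_t$ belongs to an extension of the diffusion with killing measure $k+\omega m$, whose ends have the same types. By (a), it is bounded holomorphic if and only if
$$K^\omega:=\sup_J\,(\lambda_1(J)+\omega)\|R^J_\omega\|<\infty.$$
By (10), for each $\omega>0$ this is equivalent to $K_*<\infty$. Also $K^1\le1+K_*$.

**(c)** Let $k=0$. Then $G^J_0(x,y)=(x-a)(b-y)/(b-a)$ for $x\le y$. This kernel is at most $d_J(y)$, and it equals $d_J(y)/2$ when $x$ is the midpoint. So
$$S(J)/2\le T(J)\le S(J).$$

For $0<h\le|J|/2$, the test function $\min\{d_J,h\}$ has energy $2h$ and squared norm at least $h^2m\{d_J\ge h\}$. This gives $1/\lambda_1(J)\ge W(J)/2$.

Conversely, Hardy's inequality [Mu] states that for any measure $\nu$ and any $f\in H^1$ with $f(0)=0$,
$$\int_{(0,\ell]}f^2\,d\nu\le4\sup_{h>0}h\,\nu([h,\ell])\int_0^\ell f'^2\,dx.$$
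Applied on the two halves of $J$, it gives $1/\lambda_1(J)\le4W(J)$. Now (c) follows from (a) and (b).

**(d)** By (a) and $K^1\le1+K_*$, the semigroup $e^{-t}P_t$ is bounded holomorphic, with sector and bound depending only on $K_*$ and $|V|$. Cauchy's estimate gives $\|\partial_tP_t\|\le C/t$ on $(0,1]$. Finally,
$$R_1(P_tg-\partial_tP_tg)=-\int_0^\infty\partial_s\big(e^{-s}P_{s+t}g\big)\,ds=P_tg.$$
So $(P_tg,\partial_tP_tg)\in\mathcal G$, and Theorem 1 applies. ∎

## 7. Examples

By Lemma 3 and the bounds for $X^0$, finiteness of $K$ is preserved when killing is added. So the first two examples hold for **every** killing measure and **every** admissible boundary condition.

**Doubling speed measures.** Suppose $m(J)\le Cm(J')$ for all $J$, where $J'$ is the closed middle half of $J$. Then
$$S(J)\le\tfrac12|J|\,m(J)\le2C\cdot\tfrac14|J|\,m(J')\le2C\,W(J).$$
So every extension is bounded holomorphic. This covers all the Brownian motions of [W, BP], and also singular doubling measures.

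**Power degeneracy.** Let $m$ be comparable to $x^{-\gamma}dx$ on a subinterval of $(0,\infty)$, with $\gamma\ne2$, and let $J=[a,b]$. If $b\le2a$, the previous estimate applies. If $b>2a$, then $d_J(x)\le x$ gives $S(J)\le C\max\{a^{2-\gamma},b^{2-\gamma}\}$. The intervals $[5a/4,3a/2]$ and $[5b/8,7b/8]$ give a lower bound of the same order for $W(J)$. So every extension is bounded holomorphic. For $k=0$ and $1\le\gamma<2$, this includes processes that leave an exit boundary by infinitely many small jumps.

**Two regular ends, but no holomorphic extension.** On $(0,1)$ take
$$L=\big(x+\sin^2(1/x)\big)\frac{d^2}{dx^2}.$$
Let $J_n=[\frac1{(n+1)\pi},\frac1{n\pi}]$, of length $\ell_n\asymp n^{-2}$. On $J_n$ the coefficient is comparable to $1/n+t^2$, where $t=d_{J_n}(x)/\ell_n$. Hence
$$m(J_n)\asymp\ell_n\int_0^{1/2}\frac{dt}{1/n+t^2}\asymp n^{-3/2}.$$
So $m$ is finite and both ends are regular. However, as $n\to\infty$,
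$$S(J_n)\asymp\ell_n^2\int_0^{1/2}\frac{t\,dt}{1/n+t^2}\asymp\ell_n^2\log n,\qquad W(J_n)\le C\ell_n^2\sup_{s>0}s\int_s^\infty\frac{dt}{t^2}=C\ell_n^2.$$
By Theorem 2(c), no choice of Feller boundary conditions gives a holomorphic semigroup for this operator.
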